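# Arithmetic repetition complexity is polynomial in zipline complexity, and the n^{1/4} bound is not tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayer proved that every word $x$ of length $n$ satisfies $\mathrm{ARC}(x)\le 2n^{1/4}\mathrm{ZLC}(x)$, and that certain random words with $\mathrm{ZLC}(x)=n^{1/2+o(1)}$ attain this up to a factor $n^{o(1)}$. We strengthen both statements. We prove $\mathrm{ARC}=O(\mathrm{ZLC}^4\log \mathrm{ZLC})$, with no dependence on $n$. Over every fixed alphabet we lower the factor $n^{1/4}$ to $n^{1/4}/\sqrt{\log n}$. For every $m$ between $n^{1/4}$ and $n$, we determine the largest ARC of a binary word with $\mathrm{ZLC}\le m$ up to a factor $n^{o(1)}$, and we construct the extremal words deterministically in polynomial time.

## 1. Introduction

Kosoy [1] introduced two measures of the repetitiveness of a word $x$. The *zipline complexity* $\mathrm{ZLC}(x)$ is the size of the smallest program that builds $x$ by interleaving. The *arithmetic repetition complexity* $\mathrm{ARC}(x)$ is the size of the smallest description of $x$ by copying along arithmetic progressions. Section 2 gives the definitions.

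Throughout, $[n]=\{0,\dots,n-1\}$, $\log$ is to base 2, implied constants are absolute, and $\Lambda=\sqrt{\log n\,\log\log n}$.

### Previous results

For words of length $n$, Kosoy [1, Prop. 4.7] proved $\mathrm{ARC}(x)=O(n^{1/3}\mathrm{ZLC}(x))$. To my knowledge, the best bounds so far are Mayer's [2, Thms. 1.1, 1.2]. He proved that every word satisfies
$$\mathrm{ARC}(x)\le 2n^{1/4}\,\mathrm{ZLC}(x),$$
and that for every large $n$ some binary word satisfies
$$\mathrm{ARC}(x)\ge n^{1/4}e^{-O(\Lambda)}\,\mathrm{ZLC}(x).$$
His words are random and have $\mathrm{ZLC}(x)=n^{1/2+o(1)}$. His open problems [2, §6] include the following.

- **(a)** Is the largest ratio $\mathrm{ARC}/\mathrm{ZLC}$ over binary words $\Theta(n^{1/4})$, or smaller by an unbounded factor?
- **(b)** How large can ARC be, given both $n$ and ZLC?
- **(c)** Is ARC bounded by a polynomial in ZLC alone?
- **(e)** Can words with ratio $n^{1/4-o(1)}$ be computed deterministically in polynomial time?

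### New results

**Theorem 1.** *Let $|\Sigma|\ge2$, $n\ge 2$ and $x\in\Sigma^n$. Put $m=\mathrm{ZLC}(x)$ and $\ell=\max(1,\log_{|\Sigma|}n)$. Then*
$$\mathrm{ARC}(x)=O\left(\min\left\{\,m^4\log m,\quad m^{3/2}n^{1/8},\quad \frac{m\,n^{1/4}}{\sqrt \ell},\quad \sqrt{\frac{mn}{\ell}}\,\right\}\right).$$

**Theorem 2.** *There is a deterministic algorithm, running in time polynomial in $n$, that takes a sufficiently large $n$ and an integer $m$ with $2\lceil\log n\rceil\le m\le n$, and outputs $x\in\{0,1\}^n$ with*
$$\mathrm{ZLC}(x)\le m,\qquad \mathrm{ARC}(x)\ge e^{-O(\Lambda)}\min\{m^2,\ m\,n^{1/4},\ \sqrt{mn}\}.$$

Mayer's lower bound is the case $m\approx\sqrt n$ of Theorem 2. The theorems have the following consequences.

1. **Problem (c) has a positive answer.** Kosoy's polynomial-time predictor makes $O(\mathrm{ARC}(x)\log n)$ mistakes [1, Thm. 4.11]. It therefore makes $O(m^4\log m\log n)$ mistakes. When ZLC is polylogarithmic in $n$, the guarantee improves from $n^{1/4+o(1)}$ to polylogarithmic.

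2. **The second alternative in (a) holds.** For binary words the ratio is $O(n^{1/4}/\sqrt{\log n})$.

3. **Problem (b) is solved up to $n^{o(1)}$ for $m\ge n^{1/4}$.** Let $A(n,m)$ be the largest ARC of a binary word of length $n$ with $\mathrm{ZLC}\le m$. Then
$$A(n,n^\alpha)=\begin{cases}n^{\alpha+1/4+o(1)}&\text{if }1/4\le\alpha\le1/2,\\ n^{(1+\alpha)/2+o(1)}&\text{if }1/2\le\alpha\le1.\end{cases}$$
For $\alpha<1/4$ we have $A(n,n^\alpha)/n^\alpha=O(n^{\alpha/2+1/8})$. So the ratio $n^{1/4-o(1)}$ occurs exactly for $\alpha\in[1/4,1/2]$.

4. **Problem (e) has a positive answer.**

Two gaps remain. The unbounded factor in (a) is only located between $\Omega(\sqrt{\log n})$ and $e^{O(\Lambda)}$. The optimal exponent in (c) is only located between 2 and 4.

### Methods and credit

Converting a program through the lower envelopes of its occurrences comes from [1, 2]. Section 3 combines this with a dictionary of short words in the style of Lempel and Ziv [4].

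The main new argument is in Section 4. The envelopes there are time-dependent shortest-path functions. For general affine edge maps, such functions can have superpolynomially many pieces [3]. We use two integrality arguments to show that those of a zipline program have only $O(m^3\log m)$.

Section 5 follows the design of Mayer's relay words: a randomly placed tree of primes, cheap shifts, a pool of random words and a spread set. His program contains vertices of large arity, which make its size $n^{1/2+o(1)}$. We use steps that have only small prime factors, and this lets the size vary independently of the length.

## 2. Definitions and basic facts

Words are indexed from 0. A *progression* is a map $t\mapsto bt+a$ on some $[k]$, with integers $b\ge1$ and $a\ge0$.

Let $x\in\Sigma^n$. An *equation* is a pair $(\alpha,\alpha')$ of progressions of equal length along which $x$ reads the same word, ignoring positions $\ge n$. It *covers* the position $\alpha'(t)$ whenever $\alpha(t)<\alpha'(t)$. A *literal* specifies, and covers, one position. $\mathrm{ARC}(x)$ is the least number of equations and literals that together cover $[n]$.

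The word $\mathrm{zip}(u_0,\dots,u_{d-1})$ has the letter $u_{i\bmod d}[\lfloor i/d\rfloor]$ at position $i$, and it ends just before the first such letter that does not exist. Hence:

> **(Z)** A word $w$ is a prefix of $\mathrm{zip}(u_0,\dots,u_{d-1})$ if and only if, for every $j\in[d]$, the section $w[j]w[j+d]w[j+2d]\cdots$ is a prefix of $u_j$.

A *zipline program* is a finite acyclic multigraph with a unique source, the root. Each vertex $q$ has $d_q\ge2$ outgoing edges, numbered by $[d_q]$, each leading to a vertex or a letter. We call $d_q$ its *arity*. The value of a letter is itself, and the value of a vertex is the zip of the values of its children. The size of the program is $\sum_q d_q$. $\mathrm{ZLC}(x)$ is the least size of a program whose root value has $x$ as a prefix.

For $n\ge2$, a single vertex gives $\mathrm{ZLC}(x)\le n$, and repeated doubling gives $\mathrm{ZLC}(0^n)\le2\lceil\log n\rceil$.

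**Paths.** Give edge $j$ of $q$ the map $t\mapsto d_qt+j$. Composing these maps along a path $\pi$ from a vertex $v$ to a vertex $q$ gives a map $\pi(t)=bt+a$ with integers $0\le a<b$. Its *step* $b$ is the product of the arities on $\pi$, excluding that of $q$. We evaluate these maps at real arguments too.

Two distinct paths from $v$ to $q$ part at some vertex through different edges, so they map $\mathbb N$ to disjoint sets. The *least* path from $v$ to $q$ is the one with the smallest $b$, and among those the smallest $a$.

A path from the root to $q$ is an *occurrence* of $q$. If $x$ is a prefix of the root value, then (Z) and induction show that $x$, read along any occurrence of $q$, is a prefix of the value of $q$.

A path is *lowest at $t$* if it minimises $\pi(t)$ among paths with the same ends. Given $\pi$ and $t\ge0$, the *index* $t_w$ of a vertex $w$ on $\pi$ is the image of $t$ under the part of $\pi$ after $w$. Indices do not increase along the path. All the maps are strictly increasing, so **every subpath of a lowest path is lowest at the index of its last vertex**.

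**Lemma 3** (cf. [2, Lemma 3.8]). *Let a path of step $b$ be lowest at $t>0$, and let $b^*$ be the step of the least path with the same ends. Then $0\le b-b^*<b^*/t$. If $t\ge b$, the path is the least path.*

*Proof.* Let the two maps be $bt+a$ and $b^*t+a^*$. Then $(b-b^*)t\le a^*-a<b^*$. If $t\ge b$, this forces $b=b^*$, and then $a=a^*$. ∎

## 3. The upper bounds that involve $n$

Fix a program of size $m$ for $x\in\Sigma^n$. For an occurrence $\rho$ of $q$, write $d(\rho)=d_q$ and
$$I_\rho=\{t\in\mathbb N:\ \rho\text{ is lowest at }t\text{ and }\rho(t)<n\}.$$
This is an interval. Distinct occurrences of one vertex have disjoint intervals. Call $\rho$ *active* if $I_\rho\ne\emptyset$, and then put $R_\rho=\max I_\rho$.

A *child* of $\rho$ is an extension $\chi(t)=\rho(d_qt+j)$ by one edge that leads to a vertex. If $t\in I_\chi$, then $d_qt+j\in I_\rho$. So if $\chi$ is active, then $\rho$ is active and
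$$R_\rho\ge d(\rho)R_\chi. \tag{1}$$

For an integer $\mu\ge0$, call an active occurrence *heavy* if $R_\rho\ge\mu\, d(\rho)$. By (1), the parent of a heavy occurrence is heavy. Put
$$N(\mu)=\sum_{\rho\text{ heavy}}d(\rho).$$

**Lemma 4** (cf. [2, Lemma 4.4]). *Let $\mathcal F$ be a finite family of increasing affine maps from an integer interval $U$ to $\mathbb N$, and let $\chi\in\mathcal F$ have $\chi(U)\subseteq[n]$. Suppose that $x[\eta(t)]=x[\chi(t)]$ whenever $\eta\in\mathcal F$ and $\eta(t)<\chi(t)$. Then at most two equations cover all $\chi(t)$ with $\chi(t)>\min_{\eta\in\mathcal F}\eta(t)$.*

*Proof.* Each set $\{t\in U:\eta(t)<\chi(t)\}$ is an initial or a final segment of $U$. Take a longest segment of each kind. On each of these two, copy $\chi$ from the corresponding $\eta$. ∎

**Lemma 5.** *For all integers $\mu\ge0$ and $\lambda\ge1$,*
$$\mathrm{ARC}(x)\le 2N(\mu)+\mu m, \tag{2}$$
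$$\mathrm{ARC}(x)\le 4N(\mu)+2+2\mu m/\lambda+2\lambda|\Sigma|^\lambda. \tag{3}$$

*Proof.* Let $\rho$ be a heavy occurrence of $q$, and let $j\in[d_q]$. Consider the positions $\rho(d_qt+j)$ with $d_qt+j\in I_\rho$.

If edge $j$ leads to a letter, then only $t=0$ is possible, by (Z). One literal covers that position.

Otherwise edge $j$ gives a child $\chi$. Apply Lemma 4 to the occurrences of its end vertex. Two equations then cover all these positions except those in $\chi(I_\chi)$.

Call an active occurrence *terminal* if it is not heavy and either has a heavy parent or is the empty path. For the empty path, $\rho(I_\rho)=[n]$. Descending from the root, we have therefore used at most $2N(\mu)$ equations and literals to cover every position outside the sets $\rho(I_\rho)$ with $\rho$ terminal.

There are at most $N(\mu)+1$ terminal occurrences. Those of one vertex $q$ have disjoint intervals inside $[\mu d_q]$. So the terminal intervals have total length at most $\mu m$. Covering them by literals proves (2).

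For (3), cut the terminal intervals into at most $N(\mu)+1+\mu m/\lambda$ blocks of length at most $\lambda$. Each block, reindexed from 0, gives a progression in $[n]$. For a word $w$, let $\mathcal F_w$ be the family of those progressions along which $x$ reads $w$.

For every nonempty $\mathcal F_w$ and every $t<|w|$, put a literal at $\min_{\eta\in\mathcal F_w}\eta(t)$. This takes at most $\sum_{k\le\lambda}k|\Sigma|^k\le2\lambda|\Sigma|^\lambda$ literals. By Lemma 4, two equations per block cover the rest. ∎

**Lemma 6.** *For $\mu\ge1$,*
$$N(\mu)\le\min\left\{\frac{2n}{\mu},\quad 2m+\frac{6m\,n^{1/2}}{\mu},\quad 2m^2+\frac{6m^2n^{1/4}}{\mu}\right\}.$$

*Proof.* For an active $\rho$, let $C(\rho)$ be the sum of $d(\chi)$ over its heavy descendants $\chi$, including itself. If $\rho$ is not heavy, then $C(\rho)=0$. If it is heavy, then $C(\rho)\le2(R_\rho/\mu-1)$, as in [2, Lemma 4.12]. Indeed, put $d=d(\rho)$, so that $R_\rho\ge d\mu$. Induction and (1) give
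$$C(\rho)\le d+2d\left(\frac{R_\rho}{d\mu}-1\right)=\frac{2R_\rho}{\mu}-d\le \frac{2R_\rho}{\mu}-2.$$
In both cases $C(\rho)\le2R_\rho/\mu$. The empty path gives the first bound.

Let $\rho$ be an active occurrence of $q$, and put $t=R_\rho$. If $t\ge n^{1/2}$, its step is less than $n/t\le t$. By Lemma 3 it is the least path to $q$.

Suppose instead that $n^{1/4}\le t<n^{1/2}$. Let $z$ be the first vertex on $\rho$ with index less than $n^{1/2}$. The part from $z$ to $q$ has step less than $n^{1/2}/t\le t$, so it is a least path. If $z$ is not the root, its predecessor $y$ has index at least $n^{1/2}$, so the part from the root to $y$ is also a least path. Thus $\rho$ is either the least path to $q$ or is determined by one edge, the one it takes from $y$ to $z$. So $q$ has at most $m+1$ active occurrences with $R_\rho\ge n^{1/4}$.

Fix $k\in\{1,2\}$, and call an active occurrence *long* if $R_\rho\ge n^{1/2^k}$. We have shown that the sum of $d(\rho)$ over long occurrences is at most $2m^k$. Every other active occurrence descends from an active occurrence $\chi$ that is not long and is either the empty path or a child of a long one. There are at most $3m^k$ such $\chi$, and each has $C(\chi)\le2n^{1/2^k}/\mu$. This gives the other two bounds. ∎

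*Proof of the last three bounds in Theorem 1.* Use (2) if $\ell<5$, and (3) with $\lambda=\lfloor\ell/5\rfloor$ otherwise. In both cases,
$$\mathrm{ARC}(x)=O\big(N(\mu)+\mu m/\ell+n^{1/5}\log n\big).$$
Recall that $\ell\le\log n$ and $m\le n$. By Lemma 6, the choice $\mu=\lceil\sqrt{n\ell/m}\,\rceil$ gives $O(\sqrt{mn/\ell})$. The choice $\mu=\lceil n^{1/4}\sqrt\ell\,\rceil$ gives $O(mn^{1/4}/\sqrt\ell)$.

If $m\le n^{1/4}$, then (2) with $\mu=\lceil m^{1/2}n^{1/8}\rceil$ gives $O(m^2+m^{3/2}n^{1/8})=O(m^{3/2}n^{1/8})$. If $m>n^{1/4}$, this bound follows from $mn^{1/4}\le m^{3/2}n^{1/8}$. ∎

## 4. The polynomial bound

For a vertex $q$ and real $t$, let $F_q(t)$ be the minimum of $\rho(t)$ over the occurrences $\rho$ of $q$. This function is increasing, concave and piecewise affine.

**Proposition 7.** *In a zipline program of size $m$, every $F_q$ has $O(m^3\log m)$ breakpoints in $[1,\infty)$.*

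At each $t\in\mathbb N$ exactly one occurrence of $q$ is lowest. So the proposition implies that $q$ has $O(m^3\log m)$ active occurrences. Then (2) with $\mu=0$ gives
$$\mathrm{ARC}(x)\le2N(0)=O(m^4\log m),$$
which completes the proof of Theorem 1.

*Proof of Proposition 7.* Let $s_w$ be the least step of an occurrence of $w$. Then
$$s_wt\le F_w(t)<s_w(t+1)\qquad(t\ge0). \tag{4}$$

The inverse function $c_w=F_w^{-1}$ is increasing and convex. Suppose that an occurrence $\rho$ is lowest at $t$, that $p=\rho(t)$, and that $w$ lies on $\rho$. Then $t_w=c_w(p)$. If the prefix of $\rho$ ending at $w$ has step $\sigma$, its inverse is a supporting line of $c_w$ at $p$, with slope $1/\sigma$. So if two such prefixes, at positions $p_1<p_2$, have steps $\sigma_1$ and $\sigma_2$, then
$$\sigma_2\le 1/c_w'(p)\le\sigma_1 \tag{5}$$
at all but finitely many $p\in(p_1,p_2)$.

**Step 1: classes of breakpoints.** Let $t\ge1$ be a breakpoint of $F_q$, and put $p=F_q(t)$. Let $\rho$ and $\tilde\rho$ be the occurrences that are lowest just to its left and just to its right. Both are lowest at $t$, and their steps are integers $S>\tilde S$. Put $\varepsilon=\ln(S/\tilde S)$.

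Lemma 3 gives $S<\tilde S(1+1/t)$. Also $\varepsilon\ge\ln\frac S{S-1}>1/S$ and $S\le p$. Hence
$$1\le t<1/\varepsilon<S\le p. \tag{6}$$
The *class* of the breakpoint is the pair $(M,L)$ of powers of two with
$$M\le p<2M,\qquad 1/L\le\varepsilon<2/L.$$
Put $K=\sqrt L/10$. By (6), $L\ge2$, so $K<L/2<1/\varepsilon$.

**Step 2: two vertices on each path.** For $a>0$, define
$$\mathcal V(a)=\{w:\ s_w/4<a<4d_ws_w\},\qquad m(a)=\sum_{w\in\mathcal V(a)}d_w\le m.$$
As $a$ runs over any geometric progression of ratio $2$ or $\sqrt2$, a vertex $w$ belongs to $O(\log d_w)$ of the sets $\mathcal V(a)$. Over such a progression, therefore,
$$\sum_a|\mathcal V(a)|=O(m),\qquad \sum_a m(a)^2\le m\sum_a m(a)=O(m^2\log m). \tag{7}$$

Let $t<\theta\le p$, and let $w$ be the last vertex on $\rho$ with index at least $\theta$. The next vertex has index in $[1,\theta)$, so $\theta\le t_w<2d_w\theta$. As $p=F_w(t_w)$, (4) gives
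$$s_w\le p/\theta<4d_ws_w. \tag{8}$$

Let $v$ be the last vertex on $\rho$ with index at least $1/\varepsilon$. Let $y$ be the last with index at least $K$, and call it the *cut vertex* of $\rho$. Then $v$ comes no later than $y$. Since $M/L\le p\varepsilon<4M/L$, (8) gives
$$v\in\mathcal V(M/L).$$
If $t\ge K$, then $y=q$. If $t<K$, then (8) gives $y\in\mathcal V(M/K)$.

All of this applies equally to $\tilde\rho$.

**Step 3: the step at the cut vertex has few approximate values.** Define the *cell* of $\rho$ as $\lfloor4L\ln\sigma\rfloor$, where $\sigma$ is the step of its prefix ending at the cut vertex. Define the cell of $\tilde\rho$ likewise.

*Claim. Among all left and right paths of breakpoints of class $(M,L)$ that have a given cut vertex $y$, at most $900|\mathcal V(M/L)|$ cells occur.*

Fix also the vertex $v$. Let $\sigma_v$ be the step of the prefix ending at $v$. Its index is at least $1/\varepsilon$, so Lemma 3 gives $s_v\le\sigma_v<s_v(1+2/L)$. Hence $4L\ln\sigma_v$ lies in a fixed interval of length 8. If $v=y$, this allows at most 9 cells.

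If $v\ne y$, write the step of the subpath from $v$ to $y$ as $d_vb$. Write the least step from $v$ to $y$ as $d_vb^*$. Both $b$ and $b^*$ are integers. The vertex after $v$ has index less than $1/\varepsilon\le L$, while $y$ has index at least $K$. So $b<L/K=100K$. By Lemma 3,
$$0\le b-b^*<b^*/K<100.$$
Thus $b$ takes at most 100 values. Since $\sigma=\sigma_vd_vb$, each value allows at most 9 cells. Summing over $v$ proves the claim.

**Step 4: breakpoints with $t\ge K$.** Here $y=q$, so the cell of $\rho$ is $\lfloor4L\ln S\rfloor$. The slope of $F_q$ never increases, and its natural logarithm drops by at least $1/L$ at each breakpoint of the class. So these breakpoints have distinct cells, and a class contains at most $900|\mathcal V(M/L)|$ of them.

By (6), $L<2S\le2\prod_w d_w\le2^{m+1}$. So $L$ takes at most $m$ values. By (7), the number of breakpoints with $t\ge K$ is $O(m^2)$.

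**Step 5: breakpoints with $t<K$.** Now $L>100$. Fix the class. Fix also the edges $(y,j)$ and $(\tilde y,\tilde\jmath)$ through which the left and right paths leave their cut vertices.

*Claim. No two of these breakpoints agree in both their left and their right cells.*

Suppose that $t_1<t_2$ do. Let their positions be $p_1<p_2$, and let their prefix steps at $y$ and $\tilde y$ be $\sigma_i$ and $\tilde\sigma_i$. By (5) and the equality of the cells,
$$0\le\ln(\sigma_1/\sigma_2)<\frac1{4L},\qquad 0\le\ln(\tilde\sigma_1/\tilde\sigma_2)<\frac1{4L}. \tag{9}$$

Put
$$g(p)=\frac{c_y(p)-j}{d_y},\qquad \tilde g(p)=\frac{c_{\tilde y}(p)-\tilde\jmath}{d_{\tilde y}}.$$
At $p_i$ these are the indices of the vertices just after the cuts. The remaining parts of the two paths therefore give
$$g(p_i)=b_it_i+a_i<K,\qquad \tilde g(p_i)=\tilde b_it_i+\tilde a_i<K, \tag{10}$$
with integers $a_i,\tilde a_i\ge0$ and $1\le b_i,\tilde b_i<K$. Moreover,
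$$\varepsilon_i=\ln\frac{\sigma_id_yb_i}{\tilde\sigma_id_{\tilde y}\tilde b_i}\in\left[\frac1L,\frac2L\right). \tag{11}$$

By (9) and (11),
$$\left|\ln\frac{b_1\tilde b_2}{\tilde b_1b_2}\right|<\frac2L.$$
The natural logarithms of distinct positive integers below $K^2$ differ by more than $1/K^2=100/L$. Hence $b_1\tilde b_2=\tilde b_1b_2$.

Now let $f=\tilde b_1g-b_1\tilde g$. When we substitute (10), the terms in $t_i$ cancel at both positions:
$$f(p_1)=\tilde b_1a_1-b_1\tilde a_1\in\mathbb Z,\qquad f(p_2)=\tilde b_1a_2-b_1\tilde a_2\in\mathbb Z.$$

On the other hand, (5), (9) and (11) show that at all but finitely many $p\in(p_1,p_2)$,
$$\left|\ln\frac{b_1\tilde g'(p)}{\tilde b_1g'(p)}-\varepsilon_1\right|<\frac1{2L}.$$
So this logarithm lies in $(0,2.5/L)$. As $L>100$, the ratio itself lies in $(1,1+3/L)$. That is,
$$0<-f'(p)<\frac3L\,\tilde b_1g'(p).$$
Integrating and using (10) gives
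$$0<f(p_1)-f(p_2)<\frac{3K^2}{L}<1.$$
This is impossible for an integer, so the claim holds.

**Step 6: summation.** List the breakpoints of Step 5 in increasing order. By (5), neither of the two cells ever increases. By Step 5, at least one of them changes each time. By Step 3, the list therefore has at most $1800|\mathcal V(M/L)|$ members.

By Step 2, there are at most $m(M/K)^2$ choices for the two edges. So the number of breakpoints with $t<K$ is at most
$$1800\sum_{M,L}|\mathcal V(M/L)|\;m(M/K)^2.$$
The pair $(M/L,\,M/K)=(M/L,\,10M/\sqrt L)$ determines $(M,L)$. Its coordinates lie in geometric progressions of ratios $2$ and $\sqrt2$. So the sum is at most the product of the two sums in (7), which is $O(m^3\log m)$. ∎

## 5. The lower bound

Notation is local to this section, and $n$ is large. Let $X$ be a power of two with $\Lambda\le\log X\le2\Lambda$. Then $X$ exceeds any fixed power of $\log n$. If $r\ge1$ and $X^r\le n$, then $r\le\log X/\log\log n$. Hence, for such $r$,
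$$r\le\log X,\qquad 2^{r+4}\le X,\qquad(10\log n)^r\le X^2. \tag{12}$$

**Proposition 8.** *Let $G,H\ge1$ be integers with $X^{12}H^3\max(G,H)\le n$. One can compute, deterministically and in time polynomial in $n$, a word $x\in\{0,1\}^n$ with $\mathrm{ZLC}(x)\le X^6GH$ and $\mathrm{ARC}(x)\ge GH^2$.*

*Proof of Theorem 2 from Proposition 8.* Put $\eta=\min\{m,n^{1/4},\sqrt{n/m}\}$. The minimum in the theorem equals $m\eta$.

If $\eta\ge X^6$, take $H=\lfloor\eta/X^6\rfloor$ and $G=\lfloor m/(X^6H)\rfloor$. Both are at least 1. We have $X^{12}H^4\le\eta^4\le n$ and $X^{12}H^3G\le m\eta^2\le n$. The proposition gives $\mathrm{ZLC}(x)\le m$ and $\mathrm{ARC}(x)\ge m\eta/(4X^{12})$.

If $\eta<X^6$, then $m<X^6$ or $m>n/X^{12}$. In the first case output $0^n$. In the second, output the word for $\lfloor n/X^{12}\rfloor$ in place of $m$. In every case the loss is $X^{O(1)}=e^{O(\Lambda)}$. ∎

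The rest of the section proves Proposition 8.

### 5.1 Nearby steps with small prime factors

Put
$$u=6\lceil\log n\rceil,\qquad W=2HX^2,\qquad T=X^2W.$$
Let $B$ be the power of two in $[4uT,8uT)$. Then $B\le HX^5$.

Let $r$ be the largest integer with $(2X)^{r+1}\le n/(4BH)$. The hypothesis gives $r\ge1$. By maximality and (12),
$$X^{r+1}>\frac{n}{BHX^2}\ge X^5H\max(G,H). \tag{13}$$
In particular, $X^r\ge W$.

Let $\mathcal P$ consist of the first $\lfloor X/(4\log X)\rfloor$ primes above $X$. By the prime number theorem, they are all less than $2X$. The number of products of $r$ distinct members of $\mathcal P$ is at least
$$\left(\frac{|\mathcal P|}{r}\right)^r\ge\left(\frac{2X}{10\log n}\right)^r\ge\frac{(2X)^r}{X^2}.$$
Cover $(0,(2X)^r]$ by at most $2(2X)^r/W$ half-open intervals of length $W$. One of them contains at least $W/(2X^2)=H$ such products. Multiply $H$ of these by $X$ to obtain
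$$s_0>s_1>\dots>s_{H-1},\qquad s_h=X\alpha_1(h)\cdots\alpha_r(h),$$
where the primes $\alpha_i(h)$ increase with $i$. By the construction and (13),
$$s_0-s_{H-1}<XW,\qquad \frac n{BHX^2}<s_h<\frac n{4BH},\qquad s_h\ge\max(GT,\,2XWH). \tag{14}$$

Let $k$ be least with $X^k\ge W$, so that $1\le k\le r$. The first $k$ primes of $s_h$ determine $h$, because their product exceeds $W$. The prefixes of the sequences $(\alpha_1(h),\dots,\alpha_k(h))$ therefore form a tree $\mathcal T$ of depth $k$ with one leaf for each $h$.

Give every non-root node of $\mathcal T$ a *digit* in $[X]$, to be chosen in Section 5.3. Put
$$\Psi_h=X\alpha_1(h)\cdots\alpha_{k-1}(h)\le2^kXW\le T.$$
Let $\zeta_h\in[\Psi_h]$ be the integer whose digits are those on the path to $h$, read least significant first in the mixed radix $(X,\alpha_1(h),\dots,\alpha_{k-1}(h))$.

Say that $h$ *survives* if no node on its path has the same digit as a sibling. For distinct surviving $h$, the classes $\zeta_h\bmod\Psi_h$ are disjoint. Indeed, where two paths part, the radices so far agree and the digits differ.

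### 5.2 The word and its program

Put $c_0=0$ and $c_{h+1}=c_h+(s_h-s_{h+1})B(h+1)$. For $\gamma\in[G]$, let $o_{h,\gamma}$ be the integer in $[c_h+\gamma T,\ c_h+\gamma T+\Psi_h)$ that is congruent to $\zeta_h$ modulo $\Psi_h$. Define
$$p_{h,\gamma}(i)=s_hi+o_{h,\gamma}.$$
By (14), $c_h\le XWBH\le Bs_h/2$ and $GT\le s_h$. Hence $0\le o_{h,\gamma}<Bs_h$, and for fixed $h$ the numbers $o_{h,\gamma}$ are distinct modulo $s_h$. So the classes $o_{h,\gamma}\bmod s_h$, with $h$ surviving, are pairwise disjoint.

Call the pairs $(\gamma,\kappa)\in[G]\times[B]$ *slots*. Put $D=12u^2$ and $E=HX^2$. Take binary *pool words* $Y_0,\dots,Y_{D-1}$ of length $E$, and give each slot a *pointer* $\beta(\gamma,\kappa)\in[D]$. These too are chosen in Section 5.3. Define words $Z_\gamma$ of length $BE$ by
$$Z_\gamma[Bt+\kappa]=Y_{\beta(\gamma,\kappa)}[t].$$

Set $x[p_{h,\gamma}(i)]=Z_\gamma[i]$ whenever $h$ survives, $i\ge0$ and $p_{h,\gamma}(i)<n$. This is defined, since (14) then gives $i<BE$. If $i=Bt+\kappa$, we say that this position *shows bit $t$ of slot $(\gamma,\kappa)$*. All other letters of $x$ are 0.

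**Lemma 9.** *For all choices of digits, pointers and pool words, $\mathrm{ZLC}(x)\le X^6GH$.*

*Proof.* Say that a vertex *represents* a word if the word is a prefix of its value. We use (Z) throughout. The word $0^n$, the words $Y_a$ and the words $0Y_a$ can all be represented with $O(\log n+DE)$ edges.

Extend $Z_\gamma$ by zeros at negative indices. For $0\le i\le\log B$ and $-B\le a<2^i$, let
$$V_{i,a}=Z_\gamma[a]\,Z_\gamma[a+2^i]\,Z_\gamma[a+2\cdot2^i]\cdots.$$
For $i=\log B$, this is a pool word, possibly preceded by one 0. For smaller $i$, its two sections are $V_{i+1,a}$ and $V_{i+1,a+2^i}$. So $4B\log B$ further edges for each $\gamma$ represent all the words $V_{0,-z}=0^zZ_\gamma$ with $z\in[B]$.

For every surviving $h$ and every $\gamma$, write $o_{h,\gamma}\bmod s_h$ in the mixed radix $(X,\alpha_1(h),\dots,\alpha_r(h))$. Its first $k$ digits are those on the path to $h$. By survival, two of these strings that agree in their first $i\le r$ digits also agree in the next radix. So they form a tree, in which we give each inner node that next radix as its arity. There are at most $(r+1)GH$ inner nodes, each of arity less than $2X$.

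The leaf $(h,\gamma)$ corresponds to the class $o_{h,\gamma}\bmod s_h$. Along this class, $x$ reads a prefix of $0^zZ_\gamma$ with $z=\lfloor o_{h,\gamma}/s_h\rfloor<B$. Replace the leaf by the vertex representing that word. Every unused edge corresponds to a class on which $x$ vanishes, so send it to the vertex for $0^n$. The root now represents $x$. (If no $h$ survives, then $x=0^n$.)

After we delete unreachable vertices, the size is
$$O(\log n+DE+GB\log B+rXGH)=O(GHX^5\log n),$$
which is at most $X^6GH$ for large $n$. ∎

Let $\mathcal K$ be the set of integers in $[B/4,3B/4)$. For $\kappa\in\mathcal K$, put
$$y(h,\gamma,\kappa)=p_{h,\gamma}(Bh+\kappa).$$
This is less than $2BHs_h<n$. We claim that
$$y(h,\gamma,\kappa)<p_{h',\gamma}(Bh+\kappa)\qquad\text{for all }h'\ne h. \tag{15}$$
Put $i=Bh+\kappa$. For every $j<H-1$,
$$(s_{j+1}i+c_{j+1})-(s_ji+c_j)=(s_j-s_{j+1})\big(B(j+1)-i\big).$$
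This is at least $B/4$ for $j\ge h$, and at most $-B/4$ for $j<h$. Also $0\le o_{j,\gamma}-c_j-\gamma T<T\le B/4$ for every $j\in[H]$. This proves (15).

Call $y(h,\gamma,\kappa)$ *critical* if $h$ survives. Inequality (15) has two consequences.

- A critical position is the first position that shows its bit of its slot.
- For fixed $\gamma$, the number $y(h,\gamma,\kappa)$ increases with $Bh+\kappa$, because it is the value there of the increasing function $\min_jp_{j,\gamma}$.

### 5.3 Choosing the digits, pointers and pool words

We make three choices in turn. Each time, we define a quantity whose expectation is less than 1 under independent uniform choices, and we fix an outcome at which it is less than 1.

**The digits.** Each $h$ fails to survive with probability at most $k|\mathcal P|/X\le1/4$.

Fix $\gamma\in[G]$, $\kappa\in\mathcal K$, an integer $\tau$ with $T<\tau<n$, and a residue $a\in[\tau]$. There are at most $n^3$ such quadruples. Say that $h$ *hits* if $y(h,\gamma,\kappa)\equiv a\pmod\tau$. Let $J$ be the number of $h\in[H]$ that hit.

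The number $y(h,\gamma,\kappa)$ lies in an interval of length $\Psi_h<\tau$ that does not depend on the digits. It is also congruent to $\zeta_h$ modulo $\Psi_h$. So at most one assignment of digits to the path to $h$ makes $h$ hit.

For $U\subseteq[H]$, let $e(U)$ be the number of non-root nodes on the paths to the leaves in $U$. As in [2, Lemma C.18],
$$\mathbb E\,2^J=\sum_U\Pr[\text{every }h\in U\text{ hits}]\le\sum_UX^{-e(U)}=f(\text{root}),$$
where $f=2$ at a leaf and, at an inner node $w$,
$$f(w)=\prod_{c\text{ child of }w}\left(1+\frac{f(c)-1}{X}\right).$$
A node has at most $X/4$ children, and $(1+1/X)^{X/4}<2$. So $f\le2$ everywhere, by induction. Therefore
$$\Phi_1=\frac2H\,\#\{h:\ h\text{ does not survive}\}+\sum_{\gamma,\kappa,\tau,a}2^{J-u}$$
has expectation at most $1/2+2n^{-3}<1$. Fix digits with $\Phi_1<1$. Then at least $H/2$ leaves survive, and $J<u$ for every quadruple.

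*Claim. A progression in $[n]$ that contains at least $u^2$ critical positions contains critical positions of at least $u$ distinct slots.*

Suppose not. Then it contains more than $u$ critical positions of a single slot $(\gamma,\kappa)$. Since $J<u$ for every quadruple, its step $\tau$ is at most $T$.

Take three of these positions, with $h_1<h_2<h_3$. Every $y(h_2,\gamma,\kappa')$ with $\kappa'\in\mathcal K$ lies between the first and the third. If $\kappa'\equiv\kappa\pmod\tau$, it is also congruent to the second modulo $\tau$, so it lies in the progression. There are at least $\lfloor B/(2T)\rfloor\ge u$ such $\kappa'$. This contradiction proves the claim.

**The pointers.** A *candidate* is a pair $(\alpha,\alpha')$ of progressions in $[n]$ of equal length, with $\alpha<\alpha'$ pointwise, such that $\alpha'$ contains at least $u^2$ critical positions. There are at most $n^5$ candidates.

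For each candidate, use the claim to select $u$ critical *targets* $\alpha'(t)$ that belong to distinct slots. Call the corresponding positions $\alpha(t)$ their *sources*. Let $\Omega$ be the set of slots shown at these targets and sources, so that $|\Omega|\le2u$. Put $\nu=|\Omega|-|\beta(\Omega)|$.

Reveal the pointers of $\Omega$ one at a time. Each repeats an earlier value with conditional probability at most $2u/D$. Hence
$$\mathbb E\,4^\nu\le(1+6u/D)^{2u}<3.$$
So $\Phi_2=\sum_{\text{candidates}}2^{2\nu-u}$ has expectation less than $3/n<1$. Fix pointers with $\Phi_2<1$.

**The pool words.** For a candidate, the $u$ equalities between the letters at its targets and at their sources are linear equations over $\mathbb F_2$ in the pool bits.

At least $u-2\nu$ targets belong to a slot whose pointer is shared by no other slot of $\Omega$. Such a target is the first position that shows its bit of its slot. So its pool bit occurs neither at its own source nor in an equality with a smaller target. These equations are therefore linearly independent. Hence all $u$ equalities hold with probability at most $2^{2\nu-u}$.

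Let $\Phi_3$ be the number of candidates whose $u$ equalities all hold. Then $\mathbb E\,\Phi_3\le\Phi_2<1$. Fix pool words with $\Phi_3=0$.

**The bound on ARC.** Let $(\alpha,\alpha')$ be an equation for $x$. The indices $t$ with $\alpha(t)<\alpha'(t)<n$ form an interval, and on it $x[\alpha(t)]=x[\alpha'(t)]$. If the equation covered $u^2$ critical positions, its restriction to this interval would be a candidate counted by $\Phi_3$.

So every equation covers fewer than $u^2$ critical positions, and so does every literal. There are at least $GHB/4$ critical positions. Hence
$$\mathrm{ARC}(x)\ge\frac{GHB}{4u^2}\ge GH^2.$$

### 5.4 Deterministic computation

The primes and products of Section 5.1 are at most $n$, so exhaustive search finds them in polynomial time.

For the three choices we use the method of conditional expectations [5]. Fix the variables one at a time, each time keeping the conditional expectation of the current $\Phi_i$ below 1. There are polynomially many variables, values and summands. It remains to compute the conditional expectation of each summand exactly.

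- **Survival.** The probability that $h$ survives is a product over $k$ independent groups of siblings. Each factor is a sum, over the digit of the node on the path, of a product over its siblings.
- **The terms $2^J$.** Given the digits on the path to a node, the subtrees of its children are independent. So we use dynamic programming over pairs consisting of a node and the digits on its path. There are at most $X^k\le n$ such pairs for each node.
- **The terms $4^\nu$.** As the unfixed pointers of $\Omega$ are revealed, the number of distinct values is a Markov chain with at most $2u+1$ states.
- **The terms of $\Phi_3$.** Gaussian elimination gives the probability that a linear system over $\mathbb F_2$ holds.

All the numbers involved are rationals of polynomial bit length. This proves Proposition 8, and with it Theorem 2. ∎
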